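\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\defn[1]{\textbf{\textit{#1}}}
\newcommand\manifold[1]{\mathcal{#1}}

\title{Polyhedral Manifolds of Equal Area Refold into\\ One Pillow with Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chung et al.\ proved that any finitely many polyhedral manifolds of equal area each have a common unfolding with one intermediate manifold~$\manifold I$. To embed $\manifold I$ in 3D, they use the Burago--Zalgaller theorem, which in turn rests on the Nash--Kuiper theorem. We give an elementary, self-contained proof that needs no embedding theorem. Our $\manifold I$ is built directly in space, as a thin square pillow pierced by square holes. It is always embedded, orientable, and without boundary, even if the given manifolds are not orientable.
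\end{abstract}

\section{Introduction}
\label{sec:intro}

A \defn{polyhedral manifold} is a connected surface obtained from finitely many flat polygons by gluing boundary segments in pairs. It may have boundary, and it need not sit in space. An \defn{unfolding} is the result of cutting such a manifold, without disconnecting it, until it can be laid flat in the plane; overlap is allowed, as in \cite{CDD}. Unfolding one manifold and gluing the result into another is a \defn{refolding step}. Which manifolds of a given area can be reached from one another by such steps \cite[Section~25.8.3]{DO}?

Chung, Demaine, Diomidova, Kamata, Lynch, Uehara, and Zhang \cite{CDD} showed that two steps always suffice. Their main theorem finds, for manifolds $\manifold P_1,\dots,\manifold P_n$ of equal area, a manifold $\manifold I$ sharing an unfolding with each~$\manifold P_i$. They can make $\manifold I$ free of boundary or embedded in 3D, and they can do both when every $\manifold P_i$ is orientable.

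In this paper, we prove their theorem by a direct construction, which has three advantages:
\begin{enumerate}
\item \textbf{Elementary:} We quote no theorem. Apart from a classical dissection, which we recall in full, the proof uses only reflections of thin rectangles and two explicit foldings.
\item \textbf{Explicit:} The manifold $\manifold I$ is the boundary of a thin square pillow with finitely many congruent square holes through it.
\item \textbf{No cases:} One $\manifold I$ is embedded, orientable, and without boundary, whatever the~$\manifold P_i$.
\end{enumerate}

The idea is as follows. We dissect all the $\manifold P_i$ into a doubly covered square. Two pieces that are neighbors in some $\manifold P_i$ may end up far apart. To reunite them, one piece sends a thin ribbon of its own material to the other. The ribbon alternates between the two sheets of the square, and passes each cut in one sheet by running in the other. Wherever it changes sheets, a small hole through the square keeps it connected.

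The earlier proof \cite{CDD} also starts from a common dissection, and we take from it the key observation that a short portion of each gluing is enough. That proof glues an abstract manifold, and leaves its embedding to the theorem of Burago and Zalgaller \cite{BZ}. Most of the difficulty lies in this citation: the theorem requires acute triangulations, the Nash--Kuiper theorem, a corrugation of every triangle, and separate constructions at the vertices (see \cite[Section~3]{LT}). Bern and Hayes \cite{BH} give an origami version, but its layers touch, so it is not an embedding. We avoid the general problem by choosing $\manifold I$ to be easy to build. Moving a connection by exchanging thin pieces of material is an idea from the work of Abbott et al.\ on hinged dissections \cite{AAC}, where chains of triangles run along the boundaries of pieces. Our pillow is a polyhedral form of the familiar pillow box (see \cite{HK}).

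Section~\ref{sec:model} gives a test for having a common unfolding, and Section~\ref{sec:main} proves the theorem.

\section{Refolding Model}
\label{sec:model}

All dissections are finite, and polygons have connected interiors. We use the following form of the cut-and-glue model of \cite[Section~2]{CDD}.

\begin{lemma}\label{lem:link}
Suppose that $\manifold P$ and $\manifold I$ are glued from the same polygons. Call two polygons \defn{linked} if, along some segment, they are glued together in the same way in both manifolds. If the links connect all the polygons, then $\manifold P$ and $\manifold I$ have a common unfolding.
\end{lemma}
\begin{proof}
Triangulate the polygons; the triangles are still connected by links. Choose a spanning tree of links, and keep one short segment of each, disjoint from the vertices and from the other segments. Cutting all other gluings, in either manifold, leaves the same tree of triangles. We can lay it in the plane one triangle at a time.
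\end{proof}

\section{Transformation Between Polyhedral Manifolds}
\label{sec:main}

Our goal is the following statement, which contains every case of \cite[Theorem~3.1]{CDD}.

\begin{theorem}\label{thm:main}
Let $\manifold P_1,\dots,\manifold P_n$ be polyhedral manifolds of equal area. Some polyhedral manifold $\manifold I$ is embedded in 3D, is orientable, has no boundary, and has a common unfolding with each~$\manifold P_i$.
\end{theorem}

\begin{corollary}
Any two polyhedral manifolds of equal area have a 2-step refolding through an embedded orientable manifold without boundary.
\end{corollary}

Scale the area to be $2$. Let $\manifold D$ be the doubly covered square $[-\frac12,\frac12]^2$, with its \defn{front} and \defn{back sheets} glued along the \defn{rim}. Fix an orientation of the sphere~$\manifold D$. The \defn{position} of a point of $\manifold D$ is its projection to the square.

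\subsection{Common Dissection}
\label{sec:dissection}

Triangulate each $\manifold P_i$, choose a spanning tree of the gluings between its triangles, and orient the triangles consistently across these gluings. A tree has no cycles, so this is possible even if $\manifold P_i$ is not orientable. Now apply a version of the classical Wallace--Bolyai--Gerwien dissection \cite{Low,Ger}, which preserves these orientations:
\begin{enumerate}
\item Split each triangle by a segment of rational length from a vertex to the opposite side. We obtain two triangles with a rational base $a/b$.
\item Cut each of these at half its height, and turn the top part by $180^\circ$ to form a parallelogram. Cut this along perpendiculars to the base, spaced $a/b$ apart, and translate the parts into a rectangle of width $a/b$.
\item Cut the rectangle into $a$ strips of width $1/b$, and lay them end to end. Cut the result into $b$ equal lengths, and place them side by side. The width is now~$1$.
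\item Stack all the rectangles from $\manifold P_i$, and cut the stack into two unit squares. Lay these on the two sheets of $\manifold D$, matching orientations.
\item Overlay the $n$ dissections, and extend every cut across its sheet.
\item Translate the contents of the back sheet by a generic vector modulo $\mathbb Z^2$, splitting whatever wraps around.
\end{enumerate}
Now $\manifold D$ is tiled by convex \defn{pieces}, from which every $\manifold P_i$ can be assembled. The last step ensures:
\begin{quote}
$(*)$ Away from the rim, only finitely many positions lie on edges of pieces in both sheets.
\end{quote}

Whenever some $\manifold P_i$ glues two pieces $A,B$ along a segment, consistently with their orientations, record one such gluing as a \defn{joint} of~$\manifold P_i$. The joints of each $\manifold P_i$ connect all the pieces. A joint is \defn{present} if $\manifold D$ makes the same gluing, and \defn{missing} otherwise. By Lemma~\ref{lem:link}, it suffices to cut the pieces into fragments and glue these into an embedded surface without boundary so that
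\begin{enumerate}
\item[(I)] the fragments of each piece remain connected through their original gluings, and
\item[(II)] a segment of every joint is glued.
\end{enumerate}

For each joint, choose points $p\in\partial A$ and $q\in\partial B$ that it identifies, interior to its segments. We make three requirements on their positions. Each lies on only one of the lines spanned by edges of pieces; different joints use different positions; and for a missing joint, $p$ and $q$ have different positions. Each requirement rules out finitely many choices. For the third, note that a joint that preserves two positions preserves all of them. Then $A$ and $B$ meet along it within one sheet or, by $(*)$, across the rim, so the joint is present.

If we did not need an embedding, we could stop here: glue each joint near its chosen points, and fold each remaining boundary segment in half onto itself. This is the abstract manifold of \cite{CDD}, with the choice of distinct points replacing their procedure for removing overlaps. The next three subsections take the place of the Burago--Zalgaller theorem.

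\subsection{Chains of Rectangles}
\label{sec:chains}

A \defn{flip} reflects positions in a line, its \defn{axis}, and exchanges the two sheets. Flips preserve the orientation of~$\manifold D$. For a missing joint with points $p\in\partial A$ and $q\in\partial B$, let $C$ be the piece that adjoins $B$ at $q$ in~$\manifold D$. We would like to bring some of $A$ to where $C$ is.

\begin{lemma}\label{lem:chain}
Each missing joint has a \defn{chain} of rectangles $R_0,\dots,R_k$, each inside one piece, and flips $\sigma_1,\dots,\sigma_k$ such that:
\begin{enumerate}
\item[(a)] $R_j=\sigma_j(R_{j-1})$, and the axis of $\sigma_j$ crosses both long sides of $R_{j-1}$.
\item[(b)] $R_0\subset A$ and $R_k\subset C$ have short sides centered at $p$ and $q$, lying in the segments of the joint, and $\sigma_k\cdots\sigma_1(p)=q$.
\item[(c)] The rectangles of all chains are pairwise disjoint in $\manifold D$. They avoid the points chosen for present joints, and meet edges of pieces only in the short sides named in~(b).
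\end{enumerate}
\end{lemma}

\begin{proof}
For each missing joint, draw a simple polygonal path in the square from $p$ to $q$, with at least one bend, touching the rim at most at its ends. Its first leg leaves $p$ perpendicularly into $A$, and its last leg reaches $q$ perpendicularly from~$C$. By $(*)$ and the choice of $p$ and $q$, we can put the paths in general position. That is, apart from its ends, a path meets front edges, back edges, and other paths at only finitely many \defn{crossings}. Each crossing involves just one of these obstacles, and is not a bend or end of any path.

Take $r>0$ small. A \defn{needle} is a segment of length $r$ in one sheet, centered on a leg of a path and parallel to that leg. First place the following needles:
\begin{itemize}
\item on the first and last length $r$ of each path, in $A$ and $C$ respectively;
\item centered at each crossing with an edge, in the sheet not containing that edge;
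\item centered at each crossing of two paths, one for each path, in opposite sheets;
\item centered at each bend, one for each of its legs, in opposite sheets.
\end{itemize}
Successive needles on a leg have centers at some distance $d>2r$. Choose an integer $m$ with $d/r<m<2d/r$, even if the two needles are in the same sheet and odd otherwise. Insert $m-1$ equally spaced needles between them, alternating sheets, as in Figure~\ref{fig:needles}. Now successive centers on a leg are more than $r/2$ and less than $r$ apart.

Because the spacing is less than $r$, each needle is carried to the next by a flip whose axis crosses its interior. Along a leg, the axis is the perpendicular bisector of the two centers. At a bend, it is either of the two angle bisectors. Switching bisectors at one bend reverses the direction in which the needle arrives, so we can arrange that the flips carry $p$ to~$q$.

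Because the spacing exceeds $r/2$, needles on the same leg and in the same sheet are disjoint, and a crossing or bend is covered only by the needles centered there. For small $r$, needles on different legs can share a position only at a crossing or bend, where they are in opposite sheets. Thus all needles are disjoint in $\manifold D$, and they touch edges of pieces only at the points $p$ and~$q$. Thicken them symmetrically into rectangles of a sufficiently small common width.
\end{proof}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x=1.5cm,y=1cm,font=\small]
\node[left] at (-0.9,0.7) {front};
\node[left] at (-0.9,0) {back};
\draw[gray] (-0.85,0.7)--(5.85,0.7) (-0.85,0)--(5.85,0);
\foreach \c in {0,2,4} {\draw[line width=2.5pt,red!70!black] (\c-0.75,0.7)--(\c+0.75,0.7);}
\foreach \c in {1,3,5} {\draw[line width=2.5pt,red!70!black] (\c-0.75,0)--(\c+0.75,0);}
\foreach \c in {0.5,1.5,2.5,3.5,4.5} {\draw[dotted,thick] (\c,-0.15)--(\c,0.85);}
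\draw[very thick] (1,0.5)--(1,0.95) node[above] {front edge};
\draw[very thick] (4,0.2)--(4,-0.25) node[below] {back edge};
\end{tikzpicture}
\caption{Needles along one leg, seen from the side. Dotted lines mark the axes of the flips.}
\label{fig:needles}
\end{figure}

\subsection{Moving Material Along a Chain}
\label{sec:move}

Fix the chains, and let $h>0$ be much smaller than their width; it will be the thickness of the pillow. We treat each chain separately. Write $g_j=\sigma_j\cdots\sigma_1$, with $g_0$ the identity, so that $R_j=g_j(R_0)$. Pulling back the axis of $\sigma_j$ by $g_{j-1}$ gives a line $\ell_j$ across~$R_0$.

Draw $R_0$ with its long sides horizontal, and divide it into $2k+1$ equal rows, numbered from the top. Let the \defn{step} $s_j$ be a segment crossing row $2j$, parallel to $\ell_j$ and at distance $h/2$ from it. Extend $s_j$ to a path $\gamma_j$ by horizontal segments, from its upper end to the left side of $R_0$ and from its lower end to the right side. Let $F_j$ be the part of $R_0$ below $\gamma_j$, and let $F_{k+1}=\emptyset$. The paths $\gamma_j$ are disjoint, so $F_1\supset\dots\supset F_k$. For $j=1,\dots,k$ simultaneously, cut out and move two fragments, as in Figure~\ref{fig:move}:
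\begin{enumerate}
\item Move \defn{band} $j$, the part $F_j\setminus F_{j+1}$ of $R_0$, into $R_j$ by $g_j$.
\item Move \defn{patch} $j$, the part $g_j(F_j)$ of $R_j$, into $R_{j-1}$ by $\sigma_j$.
\end{enumerate}
The space vacated in $R_0$ is filled by patch $1$. The space vacated in $R_j$ is filled by band $j$ together with patch $j+1$, or by band $k$ alone if $j=k$. So the fragments again tile $\manifold D$, and we glue them as they lie.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[font=\small]
\begin{scope}
\filldraw[fill=blue!20] (0,0)--(0,1.6)--(3.2,1.6)--(3.2,1.2)--(4,1.2)--(4,0)--cycle;
\draw (0,0) rectangle (4,2);
\draw[line width=2pt] (3.2,1.6)--(3.2,1.2);
\node at (2,0.7) {patch 1};
\node[right] at (3.2,1.45) {$s_1$};
\node[left] at (0,1) {$p$};
\node[below] at (2,0) {$R_0$};
\end{scope}
\begin{scope}[xshift=5cm]
\filldraw[fill=red!25] (0,0)--(0,1.6)--(3.2,1.6)--(3.2,1.2)--(4,1.2)--(4,0)--cycle;
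\filldraw[fill=green!20] (0,0)--(0,0.8)--(0.8,0.8)--(0.8,0.4)--(4,0.4)--(4,0)--cycle;
\draw (0,0) rectangle (4,2);
\draw[line width=2pt] (3.2,1.6)--(3.2,1.2) (0.8,0.8)--(0.8,0.4);
\node at (2.2,1) {band 1};
\node at (2.2,0.18) {patch 2};
\node[right] at (3.2,1.45) {$s_1$};
\node[right] at (0.8,0.62) {$s_2$};
\node[below] at (2,0) {$R_1$};
\end{scope}
\begin{scope}[xshift=10cm]
\filldraw[fill=red!25] (0,0)--(0,0.8)--(0.8,0.8)--(0.8,0.4)--(4,0.4)--(4,0)--cycle;
\draw (0,0) rectangle (4,2);
\draw[line width=2pt] (0.8,0.8)--(0.8,0.4);
\node at (2.2,0.2) {band 2};
\node[right] at (0.8,0.62) {$s_2$};
\node[left] at (0,1) {$q$};
\node[below] at (2,0) {$R_2$};
\end{scope}
\end{tikzpicture}
\caption{Schematic of the move for $k=2$, with each $R_j$ drawn in the coordinates of $R_0$. White regions have not moved. The red bands come from $A$, and the last one reaches $B$.}
\label{fig:move}
\end{figure}

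Condition (II) now holds. Present joints are undisturbed near their chosen points. For a missing joint, band $k$ contains a segment of the short side through $p$, and $g_k$ has placed this segment against~$B$. This gluing and the joint are both consistent with orientations and both send $p$ to $q$, so they agree.

It remains to obtain (I). From each convex piece we removed disjoint polygonal disks, each meeting its boundary in at most one segment. What remains, the \defn{body} of the piece, is therefore connected. Regard the body of $A$ as band~$0$. For each chain and each $j=1,\dots,k$, it suffices to restore part of two gluings:
\begin{itemize}
\item band $j-1$ to band $j$, along $s_j$;
\item patch $j$ to the body it was cut from, along $g_j(s_j)$.
\end{itemize}
Consider the segments $g_{j-1}(s_j)$ and $g_j(s_j)$. They lie in opposite sheets, are exchanged by $\sigma_j$, and have parallel positions at distance~$h$. Each has an inner side, facing the image of $F_j$, and an outer side. The first gluing joins the outer side of $g_{j-1}(s_j)$ to the inner side of $g_j(s_j)$. The second joins the other two sides. Both identify $x$ with $\sigma_j(x)$. As $\sigma_j$ reverses the direction perpendicular to these segments, \emph{each gluing joins two sides that face the same way}. A square hole does exactly this.

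\subsection{Embedded Intermediate Polyhedron}
\label{sec:embed}

First we separate the sheets.

\begin{lemma}\label{lem:pillow}
For $0<h<\frac12$, the manifold $\manifold D$ folds into the boundary of a polyhedral solid, the \defn{pillow}. If the position $(x,y)$ is farther than $h$ from the rim, then its two points lie at $(x,y,\pm h/2)$, and the pillow contains the segment between them.
\end{lemma}
\begin{proof}
Put $b=\frac12-\frac{\sqrt2-1}{2}h$ and $w(y)=\min\{h/2,\,b-|y|\}$. The pillow is
\[
\bigl\{(x,y,z):\ |y|\le b,\ \ |z|\le w(y),\ \ |x|\le\tfrac12-w(y)\bigr\}.
\]
Let $\lambda(y)=\int_0^y\sqrt{1+w'(t)^2}\,dt$, so that $\lambda(\pm b)=\pm\frac12$. Send a boundary point to the sheet given by the sign of $z$, at the position
\[
\bigl(x,\lambda(y)\bigr)\quad\text{if } |z|=w(y),
\qquad
\bigl(\pm(\tfrac12-|z|),\lambda(y)\bigr)\quad\text{if } x=\pm(\tfrac12-w(y)).
\]
The formulas agree where both apply, and give a bijection onto~$\manifold D$. On every face, $\lambda$ measures arc length perpendicular to the $x$ or $z$ direction, so each face is mapped isometrically. Positions are unchanged for $|x|\le\frac12-\frac h2$ and $|y|\le\frac12-\frac h{\sqrt2}$.
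\end{proof}

Next we make the holes. Take parallel segments of length $2h$ in opposite sheets, whose positions are opposite sides of a $2h\times h$ rectangle. Suppose we want to glue two sides of them that face the same way, which we call left. Choose local coordinates so that the segments are $s=\{0\}\times[-h,h]$ and $s'=\{-h\}\times[-h,h]$. In each sheet, cut the square $[-h,h]^2$ into two \defn{doors} of size $2h\times h$, as in Figure~\ref{fig:hole}:
\begin{enumerate}
\item In the sheet of $s$, the doors meet along $s$ and stay attached along $x=\pm h$.
\item In the sheet of $s'$, the doors meet along $y=0$ and stay attached along $y=\pm h$.
\end{enumerate}
Swing all four doors by $90^\circ$ into the pillow. As its thickness is $h$, they form exactly the four walls of a square hole, and we glue them where they meet each other and the sheets. The free edge of the left door, which was the left side of $s$, lands on $s'$. It is thus glued to the left side of $s'$ by $(0,y)\mapsto(-h,y)$, as we wanted.

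\begin{figure}[htbp]
\centering
\begin{tikzpicture}[font=\small]
\begin{scope}
\fill[red!25] (-1,-1) rectangle (0,1);
\draw[thick] (-1,1)--(1,1) (-1,-1)--(1,-1);
\draw[line width=2pt] (0,-1)--(0,1);
\draw[dashed] (-1,-1)--(-1,1) (1,-1)--(1,1);
\node[right] at (0,0) {$s$};
\node[below] at (0,-1.1) {sheet of $s$};
\end{scope}
\begin{scope}[xshift=4cm]
\draw[thick] (1,-1)--(1,1) (-1,0)--(1,0);
\draw[line width=2pt] (-1,-1)--(-1,1);
\draw[dashed] (-1,1)--(1,1) (-1,-1)--(1,-1);
\node[left] at (-1,0) {$s'$};
\node[below] at (0,-1.1) {sheet of $s'$};
\end{scope}
\begin{scope}[xshift=9cm]
\draw[thick] (-2,0.5)--(-1,0.5) (-2,-0.5)--(-1,-0.5);
\draw[thick] (2,0.5)--(1,0.5)--(1,-0.5)--(2,-0.5);
\draw[line width=2pt,red!70!black] (-1,0.5)--(-1,-0.5);
\draw[dotted,thick] (-1,0.5)--(1,0.5);
\draw[->] (0,0.5) arc (0:-83:1);
\fill (0,0.5) circle (2pt) node[above] {$s$};
\fill (-1,-0.5) circle (2pt) node[below] {$s'$};
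\node[below] at (0,-1.1) {cross section};
\end{scope}
\end{tikzpicture}
\caption{Making a hole. Solid lines in the sheets are cuts, and dashed lines are creases.}
\label{fig:hole}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Rearrange the fragments as in Section~\ref{sec:move}, and fold $\manifold D$ into the pillow of thickness~$h$. For every step of every chain, make one hole for each of its two required gluings, one third and two thirds of the way along the step.

As $h\to0$, the holes shrink to distinct positions off the rim. Moreover, they stay a fixed distance from every cut in either sheet, other than their own segments $g_{j-1}(s_j)$ and $g_j(s_j)$. This is because the rectangles are disjoint, as are the paths $\gamma_j$ within each rectangle. So for small $h$, the holes are disjoint, lie in the flat part of the pillow, and leave (II) intact. Each door lies in a single fragment and stays attached to it, and no fragment is disconnected. Hence (I) holds too.

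Let $\manifold I$ be the resulting surface. It is the boundary of the pillow with finitely many disjoint square holes, so it is embedded, orientable, and without boundary. By (I), (II), and Lemma~\ref{lem:link}, it has a common unfolding with every~$\manifold P_i$.
\end{proof}

\section{Conclusion}

We have shown that the intermediate manifold of a 2-step refolding can be built directly in space, with no general embedding theorem. Two questions are left open by this construction:
\begin{itemize}
\item How many holes are needed? We made no attempt to economize.
\item Can $\manifold I$ always be an embedded sphere? Some intermediate manifold is presumably necessary: Demaine and Kamata \cite{DK} proved that almost all pairs of convex polyhedra have no common nonoverlapping unfolding.
\end{itemize}

\end{document}
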